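\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\W}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{\normalfont\bfseries Main Theorem}
\numberwithin{equation}{section}

\title[The metric characterization of free unitary quantum groups]{A short proof of the metric characterization of\\ free unitary quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeong and Youn proved that a compact matrix quantum group $(G,u)$ with $\dim u\geq2$ satisfies $\norm{\chi_u+\chi_u^*}_{C_r(G)}=2\sqrt2$ exactly when it is a free unitary quantum group $U_Q^+$. We give a short proof of this theorem, with no Kac assumption. Restrict to $G$ the irreducible representations of $U_Q^+$ indexed by words of length $k$. The norm condition allows their average number of irreducible summands to grow only quadratically in $k$, while a single reducible restriction makes it grow exponentially along an arithmetic progression.
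\end{abstract}

\maketitle

\section{Introduction}

The absence of relations among generators can often be read off from one operator norm. The model result is due to Kesten \cite{Ke59}. If a discrete group $\Gamma$ is generated by $g_1,\ldots,g_n$ with $n\geq2$, and $\lambda$ is its left regular representation, then
\begin{equation*}
    \Big\|\sum_{i=1}^n\big(\lambda(g_i)+\lambda(g_i)^*\big)\Big\|\geq2\sqrt{2n-1},
\end{equation*}
with equality exactly when the generators are free. Cadilhac and Collins \cite{CaCo22} proved a theorem of the same kind for unitaries in a finite von Neumann algebra.

For a compact matrix quantum group $(G,u)$, the sum of the generators is replaced by the character $\chi_u=\sum_i u_{ii}$, and the universal objects are the free unitary quantum groups $U_Q^+$. Jeong and Youn showed in \cite{JeYo24} that $\norm{\chi_u+\chi_u^*}_{C_r(G)}\geq2\sqrt2$ whenever $\dim u\geq2$, and they settled the case of equality for free quantum groups of Kac type. In \cite{JeYo26} they removed this restriction and obtained the following result.

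\begin{maintheorem}
    Let $G$ be a compact matrix quantum group whose fundamental unitary representation $u$ has dimension $n_u\geq2$. The following are equivalent.
    \begin{enumerate}
        \item $\norm{\chi_u+\chi_u^*}_{C_r(G)}=2\sqrt2$.
        \item There are $Q\in\mathrm{GL}_{n_u}(\mathbb C)$ and an isomorphism $(G,u)\cong(U_Q^+,v)$ matching each $u_{ij}$ with the coefficient $v_{ij}$ of the fundamental representation of $U_Q^+$.
    \end{enumerate}
\end{maintheorem}

The proof in \cite{JeYo26} counts the \emph{fixed vectors} that appear when irreducible representations of $U_Q^+$ are restricted to $G$. The lower bound obtained there exceeds the upper bound only by a polynomial factor. Reaching it takes a self-conjugate word with a fixed vector, products of three of its conjugates with varying lengths, a periodicity lemma, and a case analysis showing that these products rarely coincide.

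In this paper, we count \emph{all irreducible summands} instead. The gain is then exponential, and it comes from cutting words into blocks of equal length (Theorem~\ref{thm:lower}). None of the four steps just listed is needed. The argument also gives an explicit lower bound for the excess of the norm over $2\sqrt2$ (Remark~\ref{rem:gap}).

We keep three ingredients of \cite{JeYo26}: the comparison of Haar states in Lemma~\ref{lem:red}, the use of tensor products without cancellation, and the Chebyshev estimate in Lemma~\ref{lem:upper}. All three are proved below, and no result of \cite{JeYo24,JeYo26} is assumed. The use of Chebyshev polynomials is familiar from the theory of cogrowth; see \cite{Sz89}. Our block count is close in spirit to the principle that short cycles met with positive frequency raise the spectral radius of a graph \cite{LP15,AGV16}.

\subsection*{AI tools disclosure}
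The proof and the text of this paper were produced by Claude, an AI model made by Anthropic.

\section{Preliminaries}

\subsection{Compact quantum groups and representations}

The facts in this subsection are standard; see \cite{Wo87,NT13}. A compact quantum group $G$ has a Hopf $*$-algebra $\Pol(G)$ and a Haar state $h_G$. The GNS construction for $h_G$ embeds $\Pol(G)$ in the reduced $C^*$-algebra $C_r(G)$, on which $h_G$ is faithful. All norms below are taken in $C_r(G)$.

Representations are finite-dimensional, unitary and nonzero, and $\otimes$ denotes their tensor product. Each representation is a direct sum of irreducible ones. The coefficients of the irreducible representations span $\Pol(G)$, and $h_G$ vanishes on the coefficients of every nontrivial irreducible representation. A representation $u$ is \emph{fundamental} if its coefficients generate $\Pol(G)$ as a unital $*$-algebra. The notation $(G,u)\cong(H,v)$ means that $v_{ij}\mapsto u_{ij}$ extends to a $*$-isomorphism $\Pol(H)\to\Pol(G)$. Such a map respects the comultiplications, and hence the Haar states and the reduced norms.

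\subsection{Unitary free quantum groups}

For $Q\in\mathrm{GL}_d(\mathbb C)$ with $d\geq2$, the algebra $\Pol(U_Q^+)$ is the universal unital $*$-algebra on the entries of a $d\times d$ matrix $v$ such that $v$ and $\overline v=Q(v_{ij}^*)Q^{-1}$ are unitary \cite{Wa95,VDW96}. The matrix $v$ is its fundamental representation.

Let $\W$ be the set of words in the letters $\alpha,\beta$. We write $e$ for the empty word and $|x|$ for the length of $x$. The word $\overline x$ is obtained by reversing $x$ and exchanging the two letters.

\begin{theorem}[{Banica \cite[Th\'eor\`eme 1]{Ba97}}]
    The equivalence classes of irreducible representations of $U_Q^+$ can be listed without repetition as $(r_x)_{x\in\W}$, in such a way that $r_e$ is trivial, $r_\alpha=v$, $r_\beta=\overline v$, and
    \begin{equation}\label{eq:fusion}
        r_x\otimes r_y\cong\bigoplus_{x=ag,\ y=\overline gb}r_{ab},\qquad x,y\in\W.
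    \end{equation}
\end{theorem}

If $g\neq e$, the last letter of $g$ differs from the first letter of $\overline g$. So \eqref{eq:fusion} gives
\begin{equation}\label{eq:cut}
    r_{xy}\cong r_x\otimes r_y\qquad\text{if $x$ ends with the letter that begins $y$.}
\end{equation}

\subsection{Characters and irreducible summands}

For a representation $\sigma$ of $G$, let $\chi_\sigma=\sum_i\sigma_{ii}$ be its character, and let $\nu(\sigma)\geq1$ be its number of irreducible summands, counted with multiplicity. Distributing tensor products over direct sums, we have
\begin{equation}\label{eq:nu}
    \nu(\sigma\oplus\tau)=\nu(\sigma)+\nu(\tau),\qquad
    \nu(\sigma\otimes\tau)\geq\nu(\sigma)\nu(\tau).
\end{equation}
Irreducible characters are orthonormal for $h_G$, whether or not $h_G$ is a trace \cite[Theorem 5.8]{Wo87}. Hence, if $m_\gamma$ are the multiplicities of the irreducible representations in $\sigma$, then
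\begin{equation}\label{eq:norm}
    \nu(\sigma)=\sum_\gamma m_\gamma\leq\sum_\gamma m_\gamma^2
    =h_G(\chi_\sigma^*\chi_\sigma)\leq\norm{\chi_\sigma}^2.
\end{equation}

\section{Proof of the main theorem}

Let $(G,u)$ be as in the Main Theorem. The representation $(u_{ij}^*)$ is unitarizable, so we may fix $Q$ for which $Q(u_{ij}^*)Q^{-1}$ is unitary. By universality, $v_{ij}\mapsto u_{ij}$ defines a surjective morphism of Hopf $*$-algebras
\begin{equation*}
    \pi:\Pol(U_Q^+)\longrightarrow\Pol(G).
\end{equation*}
Let $r_x^\pi=(\mathrm{id}\otimes\pi)(r_x)$ be the restriction of $r_x$ to $G$, and let $\chi_x^\pi$ be its character. The decompositions \eqref{eq:fusion} and \eqref{eq:cut} remain valid for the restrictions. We will estimate
\begin{equation*}
    N_k=\sum_{|x|=k}\nu(r_x^\pi)
\end{equation*}
from both sides.

\begin{lemma}\label{lem:red}
    If every $r_x^\pi$ is irreducible, then $\pi$ is injective.
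\end{lemma}

\begin{proof}
    Let $x\neq e$. The decomposition \eqref{eq:fusion} of $r_x\otimes r_{\overline x}$ has the two terms $g=e$ and $g=x$. Since $r_{\overline x}$ is then the conjugate of $r_x$, we get $(\dim r_x)^2\geq2$. Thus the irreducible representation $r_x^\pi$ is nontrivial, and both $h_G\circ\pi$ and $h_{U_Q^+}$ vanish on the coefficients of $r_x$. These two states also agree at $1$, so they are equal. If $\pi(a)=0$, then $h_{U_Q^+}(a^*a)=0$, and $a=0$ by faithfulness.
\end{proof}

The next statement is the heart of the proof.

\begin{theorem}\label{thm:lower}
    Suppose that $r_w^\pi$ is reducible, and put $m=|w|+2$. Then
    \begin{equation*}
        N_{mn}\geq(2^m+1)^n,\qquad n\geq1.
    \end{equation*}
\end{theorem}

\begin{proof}
    The word $w$ is nonempty. Let $a$ be its first letter and $b$ its last letter, so that $awb$ has length $m$. Regard a word $x$ of length $mn$ as a sequence of $n$ blocks of length $m$, and let $j=j(x)$ be the number of blocks equal to $awb$. Cut $x$ just before and just after the middle $w$ of each such block. This gives $x=x_0wx_1\cdots wx_j$, where all the $x_i$ are nonempty and the two letters adjacent to any cut are equal. By \eqref{eq:cut},
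    \begin{equation*}
        r_x^\pi\cong r_{x_0}^\pi\otimes r_w^\pi\otimes r_{x_1}^\pi\otimes\cdots\otimes r_w^\pi\otimes r_{x_j}^\pi.
    \end{equation*}
    As $\nu(r_w^\pi)\geq2$, it follows from \eqref{eq:nu} that $\nu(r_x^\pi)\geq2^{j(x)}$. Each block has one possible value of weight $2$ and $2^m-1$ possible values of weight $1$. Therefore
    \begin{equation*}
        N_{mn}\geq\sum_{|x|=mn}2^{j(x)}=\big(2+(2^m-1)\big)^n=(2^m+1)^n.\qedhere
    \end{equation*}
\end{proof}

For the upper bound, put
\begin{equation*}
    X=\chi_u+\chi_u^*=\chi_\alpha^\pi+\chi_\beta^\pi,\qquad S_k=\sum_{|x|=k}\chi_x^\pi.
\end{equation*}
Define polynomials by $P_0(t)=1$, $P_1(t)=t$ and $P_{k+1}(t)=tP_k(t)-2P_{k-1}(t)$. Induction on $k$ shows that
\begin{equation}\label{eq:cheb}
    P_k\big(\sqrt2(z+z^{-1})\big)=2^{k/2}\big(z^k+z^{k-2}+\cdots+z^{-k}\big),\qquad z\in\mathbb C\setminus\{0\}.
\end{equation}

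\begin{lemma}\label{lem:upper}
    For all $k\geq0$, we have $S_k=P_k(X)$ and $N_k\leq\norm{P_k(X)}^2$. If $\norm X\leq2\sqrt2$, then
    \begin{equation*}
        N_k\leq(k+1)^2\,2^k.
    \end{equation*}
\end{lemma}

\begin{proof}
    For $x\neq e$, let $x'$ be $x$ with its first letter deleted. By \eqref{eq:fusion},
    \begin{equation*}
        X\chi_x^\pi=\chi_{\alpha x}^\pi+\chi_{\beta x}^\pi+\chi_{x'}^\pi.
    \end{equation*}
    Summing over $|x|=k\geq1$ gives $XS_k=S_{k+1}+2S_{k-1}$. Since $S_0=1$ and $S_1=X$, we obtain $S_k=P_k(X)$. This is the character of $\bigoplus_{|x|=k}r_x^\pi$, so $N_k\leq\norm{P_k(X)}^2$ by \eqref{eq:nu} and \eqref{eq:norm}.

    If $\norm X\leq2\sqrt2$, then each point in the spectrum of the self-adjoint element $X$ has the form $\sqrt2(z+z^{-1})$ with $|z|=1$. Hence $\norm{P_k(X)}\leq(k+1)2^{k/2}$ by \eqref{eq:cheb}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
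    $(1)\Rightarrow(2)$. Assume only that $\norm X\leq2\sqrt2$. If some $r_w^\pi$ were reducible, then Theorem~\ref{thm:lower} and Lemma~\ref{lem:upper}, with $m=|w|+2$, would give
    \begin{equation*}
        (1+2^{-m})^n\leq2^{-mn}N_{mn}\leq(mn+1)^2\qquad\text{for all }n\geq1.
    \end{equation*}
    This fails for large $n$. So every $r_w^\pi$ is irreducible, and the surjection $\pi$ is an isomorphism by Lemma~\ref{lem:red}.

    $(2)\Rightarrow(1)$. This implication is well known \cite{Ba97}; here is the argument. We may take $G=U_Q^+$ and $\pi=\mathrm{id}$. Then $h_G(P_k(X))=h_G(S_k)=0$ for $k\geq1$. Let $\mu$ be the probability measure on $[-2\sqrt2,2\sqrt2]$ with density proportional to $\sqrt{8-t^2}$. By \eqref{eq:cheb},
    \begin{equation*}
        P_k(2\sqrt2\cos\theta)\sin\theta=2^{k/2}\sin((k+1)\theta).
    \end{equation*}
    The substitution $t=2\sqrt2\cos\theta$ and the orthogonality of the sines now give $\int P_k\,d\mu=0$ for $k\geq1$. The $P_k$ span all polynomials, so $\mu$ is the distribution of $X$ under $h_G$. Since $h_G$ is faithful on $C_r(G)$, the spectrum of $X$ is the support of $\mu$, and $\norm X=2\sqrt2$.
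\end{proof}

\begin{remark}\label{rem:gap}
    The proof shows that $\norm X\leq2\sqrt2$ forces $\norm X=2\sqrt2$, so it also recovers the general lower bound of \cite{JeYo24}. We can therefore write $\norm X=2\sqrt2\cosh\theta$ with $\theta\geq0$. Each point in the spectrum of $X$ is then $\sqrt2(z+z^{-1})$ for some $z$ with $1\leq|z|\leq\exp\theta$. By \eqref{eq:cheb} and Lemma~\ref{lem:upper},
    \begin{equation*}
        N_k\leq(k+1)^2\,2^k\exp(2k\theta).
    \end{equation*}
    Suppose that $r_w^\pi$ is reducible, and let $m=|w|+2$. Comparing with Theorem~\ref{thm:lower} and taking $n$-th roots, we get $1+2^{-m}\leq\exp(2m\theta)$, that is,
    \begin{equation*}
        \norm{\chi_u+\chi_u^*}_{C_r(G)}\geq2\sqrt2\,\cosh\left(\frac{\log(1+2^{-m})}{2m}\right).
    \end{equation*}
    This bears on the closing remark of \cite{JeYo26} about norms slightly above $2\sqrt2$. For every $L$ there is an $\epsilon>0$, independent of $G$, $n_u$ and $Q$, such that $\norm X\leq2\sqrt2+\epsilon$ forces all $r_w^\pi$ with $|w|\leq L$ to be irreducible. We do not claim a gap independent of $L$.
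\end{remark}

\begin{thebibliography}{VDW96}

\bibitem[AGV16]{AGV16}
M.~Ab\'ert, Y.~Glasner and B.~Vir\'ag, \emph{The measurable Kesten theorem}, Ann. Probab. \textbf{44} (2016), 1601--1646.

\bibitem[Ba97]{Ba97}
T.~Banica, \emph{Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. \textbf{190} (1997), 143--172.

\bibitem[CC22]{CaCo22}
L.~Cadilhac and B.~Collins, \emph{A metric characterization of freeness}, J. Funct. Anal. \textbf{283} (2022), 109562.

\bibitem[JY24]{JeYo24}
Y.~Jeong and S.-G.~Youn, \emph{An analytic characterization of freeness for finitely generated discrete quantum groups}, arXiv:2411.11043.

\bibitem[JY26]{JeYo26}
Y.~Jeong and S.-G.~Youn, \emph{A metric characterization of free unitary quantum groups}, arXiv:2611.10299.

\bibitem[Ke59]{Ke59}
H.~Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem[LP15]{LP15}
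R.~Lyons and Y.~Peres, \emph{Cycle density in infinite Ramanujan graphs}, Ann. Probab. \textbf{43} (2015), 3337--3358.

\bibitem[NT13]{NT13}
S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem[Sz89]{Sz89}
R.~Szwarc, \emph{A short proof of the Grigorchuk--Cohen cogrowth theorem}, Proc. Amer. Math. Soc. \textbf{106} (1989), 663--665.

\bibitem[VDW96]{VDW96}
A.~Van Daele and S.~Wang, \emph{Universal quantum groups}, Internat. J. Math. \textbf{7} (1996), 255--263.

\bibitem[Wa95]{Wa95}
S.~Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. \textbf{167} (1995), 671--692.

\bibitem[Wo87]{Wo87}
S.~L.~Woronowicz, \emph{Compact matrix pseudogroups}, Comm. Math. Phys. \textbf{111} (1987), 613--665.

\end{thebibliography}

\end{document}
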